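\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ff}{\mathfrak f}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\HKR}{HKR}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
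\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Hochschild cohomology and the Todd class without formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Calaque and Van den Bergh that the
HKR-morphism, twisted by the square root of the Todd class, is an isomorphism
of derived Gerstenhaber algebras. The proof covers every locally free Lie
algebroid of constant rank on a ringed site over a field of characteristic
zero. It uses no formality theorem, no graphs and no formal geometry.

Compatibility with the cup product comes from the Kashiwara--Vergne equations,
which we solve by computing one determinant. Compatibility with the Lie bracket
is deduced from it by adding one generator to the Lie algebroid.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

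Let $k$ be a field of characteristic zero and let $(X,\cO)$ be a site ringed by
commutative $k$-algebras. We fix a \emph{Lie algebroid} $\cL$ on $X$. This is an
$\cO$-module with a $k$-linear Lie bracket, acting on $\cO$ by derivations, such
that $(rl)(r')=r\,l(r')$ and $[l,rl']=r[l,l']+l(r)l'$. We assume that $\cL$ is
locally free of constant finite rank. The example to keep in mind is the tangent
sheaf of a smooth variety or of a complex manifold.

Let $A\in H^1(X,\cL^*\otimes\mathcal End\,\cL)$ be the Atiyah class of $\cL$. It
gives rise to the scalar Atiyah classes and to the Todd class
\[
a_n(\cL)=\Tr(A^n)\in H^n(X,\wedge^n\cL^*),\qquad
\td(\cL)=\det\frac{A}{1-e^{-A}}.
\]

Denote by $D(X)$ the derived category of sheaves of $k$-vector spaces. The
poly-vector fields $T^{\cL}_{\mathrm{poly}}(\cO)$ and the poly-differential
operators $D^{\cL}_{\mathrm{poly}}(\cO)$ are Gerstenhaber algebras in $D(X)$. The
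Hochschild--Kostant--Rosenberg map is an isomorphism between the underlying
objects, but in general it does not respect the operations. Writing
$\iota_\omega$ for contraction with $\omega$, the correction is as follows.

\begin{theorem}[{\cite[Theorem 1.3]{CVdB}}; see \S\ref{sec:proof}]\label{main}
The map
\[
I=\HKR\circ\,\iota_{\td(\cL)^{1/2}}\colon\
T^{\cL}_{\mathrm{poly}}(\cO)\longrightarrow D^{\cL}_{\mathrm{poly}}(\cO)
\]
is an isomorphism of Gerstenhaber algebras in $D(X)$.
\end{theorem}

\begin{corollary}
The map $I$ induces an isomorphism of Gerstenhaber algebras from
$\bigoplus_{i,j}H^j(X,\wedge^i\cL)$ to
$\mathbb H^*(X,D^{\cL}_{\mathrm{poly}}(\cO))$.
\end{corollary}

For the tangent sheaf of a smooth variety the target is the Hochschild
cohomology of $X$, and the statement about the cup product goes back to
Kontsevich \cite{Kon}. Calaque and Van den Bergh prove Theorem \ref{main} by
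globalizing Kontsevich's formality morphism. They need its compatibility with cup
products and the weights of the wheel graphs. The later treatments known to us
also go through a formality theorem. See \cite{CR,DRW,LSX1}, and \cite{LSX2} for
the recent extension to dg manifolds.

Our proof has three steps.
\begin{enumerate}
\item We solve the Kashiwara--Vergne equations over $\QQ$, using the monodromy of
a Fuchsian equation with three singular points. The Jacobian of the monodromy map
is read off from a two-term recurrence and Gauss's product for the Gamma function
(\S\ref{sec:kv}).
\item We apply these equations to the Lie algebra $\cL[-1]$. They express the
failure of multiplicativity through the Atiyah class of
$T^{\cL}_{\mathrm{poly}}(\cO)$, which vanishes in $D(X)$ (\S\ref{sec:cup}).
\item If $\cL$ carries a divergence, the bracket is determined by the product and
a Batalin--Vilkovisky operator, and $I$ preserves both (\S\ref{sec:bv}). Every
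$\cL$ has a canonical rank one extension with a divergence, and the theorem
descends from that extension (\S\ref{sec:proof}).
\end{enumerate}
Everything is proved below, apart from the HKR theorem and classical facts on
connections, the Cartan calculus and regular singular points.

\begin{remark}
A second theorem of \cite{CVdB} lifts $I$ to the homotopy category of sheaves of
DG-Lie algebras. That statement contains Kontsevich's formality theorem. We
neither use it nor reprove it.
\end{remark}

\section{Acknowledgement}

Much of the argument adapts earlier ideas. The passage from the
Kashiwara--Vergne equations to Duflo's theorem is from \cite{KV}, and its
cohomological form is from \cite{AM}. The equations were solved in \cite{AM} with
Kontsevich's integrals and in \cite{AT} with associators.

The closest source for \S\ref{sec:kv} is the work of Alekseev, Enriquez and
Torossian \cite{AET}. The automorphism we use, the formula for its Jacobian, the
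transport of the Euler derivation (see also \cite{AT}) and the passage to real
parts all appear there. Their Jacobian is obtained from associator identities and
a cohomology computation. We compute it directly, in the spirit of the known
formulas for determinants of periods \cite{LS,ST}.

The Lie algebra $\cL[-1]$ is due to Kapranov \cite{Kap}. Its relation to Hochschild
cochains is developed in \cite{Mar,Ram,CSX}, and the link with the wheeling theorem
for holomorphic symplectic manifolds is explained in \cite{Rob}.

The operator $\Delta$ of \S\ref{sec:bv} comes from \cite{Kos,Hue}, and Huebschmann
also passes to an extension of the Lie algebroid to obtain a right module.
Proposition \ref{prop:bv} is a chain level form of results of Tradler, Menichi and
Kowalzig \cite{Tra,Men,Kow}. We have not seen the reduction of the bracket to the
cup product in \S\ref{sec:proof} elsewhere.

\section{Notations and conventions}

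Tensor products are over $\cO$ unless marked otherwise, and $D(\cO)$ is the derived
category of $\cO$-modules. Signs follow the Koszul rule for total degree. In
particular $\bigoplus_nH^n(X,\wedge^n\cL^*)$ is the algebra
$\Hom_{D(\cO)}(\cO,S(\cL^*[1]))$. The letters $r$, $l$, $D$ denote local sections of
$\cO$, of $\cL$ and of its enveloping algebra. In an associative algebra $\ad$ is the
graded commutator.

\section{Preliminaries}

\subsection{Poly-vector fields and poly-differential operators}

Let $U$ be the enveloping algebra of $\cL$, with $\cO$ acting by left multiplication
and with coproduct $D\mapsto D_{(1)}\otimes D_{(2)}$. Put
\[
\fg=\cL[-1],\qquad \cT=T^{\cL}_{\mathrm{poly}}(\cO)=S\fg,\qquad
\cD=D^{\cL}_{\mathrm{poly}}(\cO)=\bigoplus_{n\ge0}(U[-1])^{\otimes n}.
\]
The algebra $\cT$ has zero differential and carries the Schouten bracket.

We write $\ul D$ for $D$ viewed in $U[-1]$. Thus $\cD$ is spanned by words in the
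letters $\ul D$, and the cup product is concatenation. The algebra $U$ acts on $\cD$
through its coproduct, so $l$ acts as a derivation with $l\cdot\ul D=\ul{lD}$.

Let $\delta$ be the $\cO$-linear derivation of degree one with
$\delta\ul D=\ul{D_{(1)}}\;\ul{D_{(2)}}$. It commutes with the action of $U$. The
Hochschild differential is $d=\delta-\ad\ul1$. Hence
\begin{equation}\label{eq:dl}
d(l\cdot a)-l\cdot da=(\ad\ul l)(a).
\end{equation}

For $b\in\cD$ let $\rho_b$ be the $\cO$-linear derivation of degree $|b|-1$ that
replaces a letter $\ul D$ by $D\cdot b$. The Gerstenhaber bracket and the HKR map are
\[
[a,b]=(-1)^{(|a|-1)(|b|-1)}\rho_ba-\rho_ab,\qquad
\HKR(l_1\cdots l_n)=\frac1{n!}\sum_{\sigma}\sgn(\sigma)\,
\ul{l_{\sigma1}}\cdots\ul{l_{\sigma n}}.
\]
Multiplying words of length $n$ by $(-1)^{n(n-1)/2}$ turns these formulas into those
of \cite{CVdB}, where the cup product has the sign of \cite{GV}.

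The map $\HKR$ is an $\cO$-linear quasi-isomorphism \cite{Cal}. Indeed the associated
graded of $\cD$ for the order filtration is the cobar construction of the coalgebra
$S\cL$. Since $\iota_{\td(\cL)^{1/2}}$ is unipotent, $I$ is an isomorphism. It
preserves the unit, so only the two operations need attention.

\subsection{Atiyah classes}

For a complex $M$ of $\cO$-modules let $J^1M$ be the complex
$M\oplus(\cL^*\otimes M)$, with $r(m,\mu)=(rm,r\mu+dr\otimes m)$. The exact sequence
$0\to\cL^*\otimes M\to J^1M\to M\to0$ defines the Atiyah class
\[
\at_M\colon M\to\fg^*\otimes M,\qquad\text{with transpose}\qquad
\alpha_M\colon\fg\otimes M\to M,
\]
in $D(\cO)$. It has the following standard properties.
\begin{enumerate}
\item[(A1)] It is natural in $M$. For bounded complexes of vector bundles it obeys the
Leibniz rule $\at_{M\otimes N}=\at_M\otimes1+1\otimes\at_N$.
\item[(A2)] It is zero in $D(X)$, since the sequence splits over $k$.
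\item[(A3)] A connection $\nabla$ on the graded module $M$ splits the sequence
termwise. Then $\alpha_M$ is represented by $l\otimes m\mapsto(d\nabla_l-\nabla_ld)m$.
\end{enumerate}
We normalize the sign of $\at_M$ by (A3), so that $A=\pm\at_{\cL}$. The proof works for
either sign.

Cover $X$ by local connections on $\cL$. On a general site this means that we use the
epimorphism from the sheaf of connections, or from any sheaf of sets that maps to it
and has local sections, onto the final sheaf. Then $A$ is represented by the \v Cech
cocycle $\pm(\nabla_1-\nabla_0)$, and $a_n(\cL)$ by
\begin{equation}\label{eq:cech}
\pm\Tr\big((\nabla_1-\nabla_0)(\nabla_2-\nabla_1)\cdots(\nabla_n-\nabla_{n-1})\big).
\end{equation}

\begin{lemma}\label{lem:closed}
The de Rham differential sends $a_n(\cL)$ to zero in $H^n(X,\wedge^{n+1}\cL^*)$.
\end{lemma}

\begin{proof}
This is the usual Chern--Weil argument \cite{Bott}. Given $\nabla_0,\dots,\nabla_p$,
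let $R$ be the curvature of $d_t+\sum t_i\nabla_i$, where the $t_i$ are barycentric
coordinates on the $p$-simplex. Let $c_p\in\wedge^{2n-p}\cL^*$ be the integral of the
polynomial form $\Tr R^n$ over this simplex. By the Bianchi identity and Stokes'
formula, $dc_n$ is up to sign the \v Cech coboundary of $c_{n-1}$.

Only the part $\sum dt_i\,(\nabla_i-\nabla_0)$ of $R$ contributes to $c_n$. Thus
\[
c_n=\pm\frac1{n!}\sum_{\sigma}\sgn(\sigma)
\Tr\big((\nabla_{\sigma1}-\nabla_0)\cdots(\nabla_{\sigma n}-\nabla_0)\big).
\]
Up to sign this is the alternation of \eqref{eq:cech} in $\nabla_0,\dots,\nabla_n$.
Alternation does not change the class of a cocycle, so $c_n$ represents $\pm a_n(\cL)$.
\end{proof}

\section{The Kashiwara--Vergne equations}\label{sec:kv}

\subsection{Statement}

Let $\ff$ be the completed free Lie algebra over $\QQ$ on $x,y$. Let $E$ be its Euler
derivation and put $z=\log(e^xe^y)$. The derivative of $p\in\ff$ with respect to $x$ is
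an associative series $\partial_xp$, evaluated at $\ad x,\ad y$. The same goes for
$\partial_yp$. Let $\tr$ be the projection from associative series to cyclic words.

A pair $u=(u_1,u_2)$ of elements of $\ff$ acts as the derivation $x\mapsto[x,u_1]$,
$y\mapsto[y,u_2]$. We put
\[
\Div u=\tr(x\,\partial_xu_1+y\,\partial_yu_2),\qquad
f(t)=\frac12\log\frac{e^{t/2}-e^{-t/2}}{t}.
\]

\begin{theorem}\label{thm:kv}
There is a pair $u$ such that
\begin{align}
(E+u)z&=z,\label{eq:kv1}\\
\Div u&=\tr\big(zf'(z)-xf'(x)-yf'(y)\big).\label{eq:kv2}
\end{align}
\end{theorem}

\subsection{The monodromy map and its Jacobian}

Let $\fh$ be a finite dimensional unimodular complex Lie algebra, and choose a connected
Lie group for it. For small $a,b\in\fh$ put $c=a+b$ and consider the equation
\[
g'(s)g(s)^{-1}=\frac cs+\frac a{1-s}
\]
on the upper half plane. The residues are small, so near $0$, $1$ and $\infty$ we can write
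\[
g=h_0(s)\,s^{c},\qquad g=h_1(s)\,(1-s)^{-\tilde a},\qquad
g=h_\infty(s)\,s^{\tilde b},
\]
where $h_i$ is holomorphic at $i$. We normalize $g$ by $h_0(0)=1$. Comparing residues gives
\[
\tilde a=P^{-1}aP,\qquad \tilde b=Q^{-1}bQ,\qquad
\text{where } P=h_1(1),\ Q=h_\infty(\infty).
\]
A large circle is homotopic to a loop around $0$ followed by a loop around $1$. So
$e^{2\pi i\tilde b}=e^{-2\pi i\tilde a}e^{2\pi ic}$, that is,
\begin{equation}\label{eq:mon}
e^{2\pi i\tilde a}\,e^{2\pi i\tilde b}=e^{2\pi ic}.
\end{equation}
Put $\gamma(w)=\det\Gamma(1+\ad w)$. This function is invariant under conjugation.

\begin{lemma}\label{lem:jac}
The map $(a,b)\mapsto(\tilde a,\tilde b)$ has Jacobian $\gamma(a)\gamma(b)/\gamma(c)$.
\end{lemma}

\begin{proof}
We let elements of $\fh$ stand also for their adjoint operators. These have trace zero,
so Gauss's product formula reads
\begin{equation}\label{eq:gauss}
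\lim_{n\to\infty}\det\prod_{m=1}^{n}\Big(1+\frac wm\Big)=\gamma(w)^{-1}.
\end{equation}
Vary $a$ in a direction $v$ with $c$ fixed, and denote the variation by a dot. We compute
the Taylor coefficients of $\psi=\dot gg^{-1}$ in two ways.

First, $\psi=\dot h_0h_0^{-1}=\sum_{n\ge1}\psi_ns^n$ is holomorphic in the unit disc and
satisfies
\[
s(1-s)\psi'=(c-sb)\psi+sv.
\]
Hence $(1-c)\psi_1=v$ and $(n-c)\psi_n=(n-1-b)\psi_{n-1}$ for $n\geq2$. Let $\Psi_n$ be
the operator $v\mapsto n\psi_n$. Then
\[
\det\Psi_n=\frac{\prod_{m<n}\det(1-b/m)}{\prod_{m\le n}\det(1-c/m)}
\ \longrightarrow\ \frac{\gamma(-c)}{\gamma(-b)}.
\]

Second, near $s=1$ the formula for the derivative of the exponential gives
\[
\psi=\dot h_1h_1^{-1}+\Ad h_1(s)\,\ell(s)\,\dot{\tilde a},\qquad
\ell(s)=\int_0^s(1-t)^{-\tilde a-1}dt=\sum_{n\ge1}\Pi_n\frac{s^n}{n},
\]
where $\Pi_n=\prod_{m<n}(1+\tilde a/m)$. We may assume that $\tilde a$ has operator norm
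less than $1/3$. Then $\Pi_n^{-1}=O(n^{1/3})$, and the second derivative of
$\psi-\Ad P\,\ell(s)\,\dot{\tilde a}$ is $O(|1-s|^{-4/3})$ in the unit disc. Cauchy's
formula on the circle $|s|=1-1/n$ now gives
\[
\Psi_nv=\Ad P\;\Pi_n\,\dot{\tilde a}+O(n^{-2/3}).
\]
So $\Pi_n^{-1}(\Ad P)^{-1}\Psi_n$ converges to the operator $v\mapsto\dot{\tilde a}$. We
take determinants, using \eqref{eq:gauss} and $\det\Ad P=1$. We find that
$(a,c)\mapsto(\tilde a,c)$ has Jacobian $\gamma(a)\gamma(-c)/\gamma(-b)$.

Up to a constant, the Jacobian of $w\mapsto e^{2\pi iw}$ for the invariant volume form is
\[
J(w)=\det\frac{\sin\pi w}{\pi w}=\frac1{\gamma(w)\gamma(-w)}.
\]
Translations in the group preserve that form. So by \eqref{eq:mon} the map
$(\tilde a,c)\mapsto(\tilde a,\tilde b)$ has Jacobian $J(c)/J(b)$. The product of the two
Jacobians is $\gamma(a)\gamma(b)/\gamma(c)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kv}}

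The construction of $P$ and $Q$ can also be carried out in the pro-unipotent group of
$\ff_\CC$, with $a=x/2\pi i$ and $b=y/2\pi i$, as in \cite[\S2]{Dr}. This gives
$P,Q\in\exp\ff_\CC$, which specialize to the Taylor series of the functions above.

Consider the formal change of variables
\[
F(x,y)=(\tilde x,\tilde y)=(P^{-1}xP,\,Q^{-1}yQ).
\]
Since $\tilde x,\tilde y$ generate $\ff_\CC$ freely, we may define $u_1,u_2\in\ff_\CC$ by
$u_1\circ F=P^{-1}E(P)$ and $u_2\circ F=Q^{-1}E(Q)$. Then
$E\tilde x=\tilde x+[\tilde x,u_1\circ F]$, and likewise for $\tilde y$. In other words
$F$ carries the vector field $E$ to $E+u$. By \eqref{eq:mon} we have $z\circ F=x+y$, and
\eqref{eq:kv1} follows.

On $\fh\times\fh$ the ordinary divergence of the vector field $u$ is $\Div u$, evaluated
in the adjoint representation. Here we use that $\fh$ is unimodular. The change of
variables formula for divergences therefore reads
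\[
(\Div u)\circ F=E\log\det dF.
\]
Put $\varphi(t)=-\log\Gamma(1+t/2\pi i)$. By Lemma \ref{lem:jac},
$\log\det dF=\tr(\varphi(x+y)-\varphi(x)-\varphi(y))$. Since $z\circ F=x+y$ and
$\tilde x,\tilde y$ are conjugate to $x,y$, we get \eqref{eq:kv2} with $\varphi$ in place
of $f$, in the adjoint representation of every unimodular $\fh$.

Apply this to $\mathfrak{sl}_n\ltimes\CC^n$ and to $\mathfrak{sl}_n$, and subtract. The
identity then holds for ordinary traces and all $x,y\in\mathfrak{sl}_n$. Such traces
separate cyclic words of length $n\ge2$. Indeed, given a word $w_1\cdots w_n$, take
$x=\sum_{w_i=x}e_{i,i+1}$ and $y=\sum_{w_i=y}e_{i,i+1}$ with indices modulo $n$. The only
words of length $n$ with nonzero trace are the rotations of the given one. So the identity
holds in cyclic words of degree at least two. We arrange it in degree one by deleting the
term in $x$ from $u_1$ and the term in $y$ from $u_2$. This does not change the derivation.

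It remains to replace $\varphi$ by $f$ and $\CC$ by $\QQ$. The even part of $\varphi$ is
$f$, by the reflection formula for $\Gamma$, and its odd coefficients are purely imaginary.
Both equations are linear in $(u,\varphi)$, with rational coefficients and rational
constant terms. So it suffices to apply to all coefficients a $\QQ$-linear map $\CC\to\QQ$
that fixes $1$ and kills $i\mathbb R$.\qed

\section{Compatibility with the cup product}\label{sec:cup}

\subsection{The Lie algebra $\fg$}

\begin{lemma}\label{lem:lie}
The map $\alpha_\fg$ is a Lie bracket on $\fg$ in $D(\cO)$, and $\HKR\colon\fg\to\cD$ takes
it to the commutator. The map $\alpha_\cT$ is the action of $\fg$ on $S\fg$ by derivations
that extends this bracket.
\end{lemma}

\begin{proof}
By (A3) and \eqref{eq:dl}, $\alpha_\cD(l\otimes a)=(\ad\ul l)(a)$. By naturality $\HKR$
therefore takes $\alpha_\fg$ to the commutator. The map $\fg\to\cD\cong S\fg$ is a split
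monomorphism in $D(\cO)$, so $\alpha_\fg$ inherits antisymmetry and the Jacobi identity.
The last claim is (A1).
\end{proof}

\subsection{Symbols}

Put $\cF=S\fg^*\otimes S\fg^*$. This is a commutative algebra and a bounded complex of
vector bundles. For $M\in D(\cO)$ define
\[
M\langle x\rangle=\Hom_{D(\cO)}(\cO,S\fg^*\otimes M),\qquad
M\langle x,y\rangle=\Hom_{D(\cO)}(\cO,\cF\otimes M).
\]
We regard these as polynomial maps from $\fg$ and $\fg\times\fg$ to $M$. They are ordinary
vector spaces, graded by polynomial degree, and they are (Lie) algebras when $M$ is one.
The identity of $\fg$, placed in either factor of $\cF$, gives elements
$x,y\in\fg\langle x,y\rangle$. Every series in $x,y$ is a finite sum, since $S^n\fg^*=0$
for $n$ larger than the rank of $\cL$.

An element $p\in\fg\langle x,y\rangle$ is a morphism $\fg^*\to\cF$. It extends to an algebra
morphism $S\fg^*\to\cF$, which defines the substitution $\Phi(x)\mapsto\Phi(p)$. In the same
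way a pair of such elements extends to a derivation of $\cF$. Thus $E$ and $u$ act on
$M\langle x,y\rangle$. We evaluate cyclic words at $\ad x,\ad y$ using the categorical trace
of $\fg$. The Leibniz rule, the chain rule and the cyclicity of the trace are identities
between composites of symmetry and duality morphisms, so they hold as they do for vector
spaces.

By duality a morphism $\phi\colon\cT\to M$ in $D(\cO)$ is the same as its \emph{symbol}
$\phi(e^x)\in M\langle x\rangle$. Likewise a morphism $\phi\colon\cT\otimes\cT\to M$ is the
same as its symbol $\phi(e^x\otimes e^y)\in M\langle x,y\rangle$. The product of $\cT$ has
symbol $e^{x+y}$. The symbol of $\HKR$ is $\exp x$, the exponential in the algebra
$\cD\langle x\rangle$. Contraction with an even polynomial $\omega\in\cO\langle x\rangle$ has
symbol $\omega(x)e^x$.

By definition $\ad x=\pm A$. The trace of $\fg=\cL[-1]$ is $-\Tr$, and $f$ is even. Hence
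\begin{equation}\label{eq:j}
j(x):=\exp\tr f(\ad x)=\det\Big(\frac{A}{e^{A/2}-e^{-A/2}}\Big)^{1/2}
=\td(\cL)^{1/2}\,e^{-a_1(\cL)/4}.
\end{equation}

Call $\Psi\in M\langle x,y\rangle$ \emph{null} if the corresponding composite
$\cT\otimes_k\cT\to\cT\otimes\cT\to M$ is zero in $D(X)$. The null elements form a graded
subspace.

\begin{lemma}\label{lem:null}
For every $\Psi\in M\langle x,y\rangle$ and every pair $u$, the element
$u(\Psi)+(\Div u)\Psi$ is null.
\end{lemma}

\begin{proof}
By linearity and symmetry we may assume $u_2=0$. Let $W\colon\cT\otimes\cT\to\fg\otimes M$
have symbol $u_1\otimes\Psi$, and consider
\[
\cT\otimes\cT\xrightarrow{\ \at_\cT\otimes1\ }\fg^*\otimes\cT\otimes\cT
\xrightarrow{\ 1\otimes W\ }\fg^*\otimes\fg\otimes M\longrightarrow M.
\]
On $\cT\otimes_k\cT$ this factors through $\at_\cT\otimes_k1$, so it is null by (A2).

By Lemma \ref{lem:lie}, $\alpha_\cT(v\otimes e^x)=[v,x]e^x$ for a variable $v$ in $\fg$. So the
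symbol of the composite is obtained by differentiating $u_1\otimes\Psi$ with respect to $x$ in
the direction $[v,x]$, and then contracting $v$ with the factor $\fg$. Differentiating $\Psi$
gives its derivative in the direction $[u_1,x]$, which is $-u(\Psi)$. Differentiating $u_1$
gives $\Psi$ times the trace of $v\mapsto(\partial_xu_1)[v,x]$, which is $-(\Div u)\Psi$.
\end{proof}

\subsection{Multiplicativity}

\begin{proposition}\label{prop:cup}
The map $\HKR\circ\,\iota_j\colon\cT\to\cD$ is an algebra morphism in $D(X)$.
\end{proposition}

\begin{proof}
Its symbol is $\Phi(x)=j(x)\exp x$. We must show that $\Phi(x)\Phi(y)-\Phi(x+y)$ is null. By
Lemma \ref{lem:lie} and the Campbell--Hausdorff formula $\exp x\exp y=\exp z$. Hence
\[
\Phi(x)\Phi(y)=\kappa\,\Phi(z),\qquad\text{where }\kappa=\frac{j(x)j(y)}{j(z)}.
\]
Let $u$ be as in Theorem \ref{thm:kv}. It kills $j(x)$ and $j(y)$, since traces kill
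commutators. With \eqref{eq:kv1} and \eqref{eq:kv2} this gives
\[
(E+u)\log\kappa=\tr\big(xf'(x)+yf'(y)-zf'(z)\big)=-\Div u.
\]
Let $\Phi_n$ be the part of $\Phi$ of degree $n$, and put $\Psi=\kappa\,\Phi_n(z)$. By
\eqref{eq:kv1} we have $(E+u)\Phi_n(z)=n\Phi_n(z)$. Therefore
\[
(n-E)\Psi=u(\Psi)+(\Div u)\Psi,
\]
which is null by Lemma \ref{lem:null}. So every homogeneous part of $\Psi$ of degree different
from $n$ is null. The part of degree $n$ is $\Phi_n(x+y)$. Summing over $n$ finishes the proof.
\end{proof}

\section{Divergences and the Lie bracket}\label{sec:bv}

In this section we assume that $\cL$ has a \emph{divergence}. This is a $k$-linear map
$\dv\colon\cL\to\cO$ such that
\[
\dv(rl)=r\dv l+l(r),\qquad \dv[l,l']=l(\dv l')-l'(\dv l).
\]

\subsection{Poly-vector fields}

Define an operator of degree $-1$ on $\cT$ by
\begin{equation}\label{eq:Delta}
\begin{split}
\Delta(l_1\cdots l_n)={}&\sum_i(-1)^i\dv(l_i)\,l_1\cdots\hat l_i\cdots l_n\\
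&+\sum_{i<j}(-1)^{i+j}[l_i,l_j]\,l_1\cdots\hat l_i\cdots\hat l_j\cdots l_n.
\end{split}
\end{equation}
It satisfies the classical identities \cite{Kos,Hue}
\begin{gather}
(-1)^{|a|}[a,b]=\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta(b),\label{eq:bv}\\
\Delta\iota_\omega-(-1)^{|\omega|}\iota_\omega\Delta=-\iota_{d\omega}
\qquad(\omega\in\wedge\cL^*).\label{eq:cartan}
\end{gather}
Both follow directly from \eqref{eq:Delta}. For the second it suffices to take for $\omega$ a
function or a one-form.

\begin{lemma}\label{lem:todd}
We have $a_1(\cL)=0$, and $\iota_{\td(\cL)^{1/2}}$ commutes with $\Delta$ in $D(X)$.
\end{lemma}

\begin{proof}
The formula $\nabla_lv=[l,v]+\dv(l)v$ defines a connection on $\det\cL$. By \eqref{eq:cech},
$a_1(\cL)$ is the Atiyah class of $\det\cL$, so it vanishes.

Read \eqref{eq:cartan} as an identity of sheaf maps on $\wedge^n\cL^*\otimes_k\cT$, and compose
it with $a_n(\cL)\colon k\to\wedge^n\cL^*[n]$. By Lemma \ref{lem:closed}, $\iota_{a_n(\cL)}$
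commutes with $\Delta$. Finally $\td(\cL)^{1/2}$ is a polynomial in the $a_n(\cL)$.
\end{proof}

\subsection{Poly-differential operators}

The axioms of a divergence imply that
\[
a\triangleleft r=ra,\qquad a\triangleleft l=-l\cdot a-\dv(l)a
\]
define a right action of $U$ on $\cD$. Put
\begin{equation}\label{eq:B}
B(\ul{D_1}\cdots\ul{D_n})=\sum_{i=1}^n(-1)^{(i-1)(n-1)}
\big(\ul{D_{i+1}}\cdots\ul{D_n}\;\ul{D_1}\cdots\ul{D_{i-1}}\big)\triangleleft D_i.
\end{equation}

\begin{proposition}\label{prop:bv}
We have $B\circ\HKR=\HKR\circ\,\Delta$ and $dB+Bd=0$. Moreover \eqref{eq:bv} holds for $\cD$ in
$D(X)$, with $B$ in place of $\Delta$.
\end{proposition}

\begin{proof}
On an antisymmetric tensor the $n$ terms of \eqref{eq:B} agree. So
\[
B\HKR(l_1\cdots l_n)=\frac1{(n-1)!}\sum_\sigma\sgn(\sigma)
\big(\ul{l_{\sigma2}}\cdots\ul{l_{\sigma n}}\big)\triangleleft l_{\sigma1}.
\]
The terms containing a divergence give the first sum in \eqref{eq:Delta}. Each other term contains
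a letter $\ul{l_il_j}$. Exchanging $i$ and $j$ pairs these into letters $\ul{[l_i,l_j]}$ and gives
the second sum. This proves the first claim.

For the other claims we write $B$ as a trace. Let $\cM=\cD\otimes U[-1]\otimes\cD$, with the
diagonal action of $U$, and let $c$ denote the element $1$ of the middle factor. Thus $\cM$ is the
$\cD$-bimodule spanned by the words with one marked letter $D\cdot c$. Extend $\delta$ to $\cM$ by
$\delta(D\cdot c)=D\cdot(\ul1c+c\ul1)$ and put $d=\delta-\ad\ul1$. Then $dc=0$ and \eqref{eq:dl}
still holds. Each $m\in\cM$ defines a derivation $\rho_m\colon\cD\to\cM$, as before.

Let $\tau\colon\cM\to\cD$ be the map of degree $-1$ that kills graded commutators with $\cD$ and
satisfies $\tau((D\cdot c)a)=a\triangleleft D$. It also kills every element $l\cdot m+\dv(l)m$. It
is enough to check this for $m=(D\cdot c)a$, where we get
$a\triangleleft(lD)-(a\triangleleft l)\triangleleft D=0$. By induction on the order of $D$, these
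relations give $(D\cdot m)a\equiv m(a\triangleleft D)$. Comparing with \eqref{eq:B} we obtain
\begin{equation}\label{eq:tau}
\tau(ca)=a,\qquad\tau(\rho_ma)=\tau(mB(a)),\qquad B=\tau\rho_c.
\end{equation}
Modulo commutators and the elements $l\cdot m+\dv(l)m$, everything in $\cM$ has the form $ca$. By
\eqref{eq:dl}, $d$ preserves the span of these relations, and $d(ca)=-c\,da$. Hence $\tau d=-d\tau$.

Now $\delta$ commutes with $\rho_c$, as one sees on letters. Therefore $d\rho_c=\rho_cd+\ad c$.
Applying $\tau$ gives $dB+Bd=0$.

We construct the homotopy for \eqref{eq:bv} without signs, as follows. Extend scalars to an
arbitrary commutative DG-algebra $K$ over $k$, adding its differential to $\delta$ and $d$. It is
enough to check the homotopy formula on cocycles $a,b$ of total degree one. Indeed, for arbitrary
$a_0,b_0$ let $K$ be free on $\eta,\zeta,d\eta,d\zeta$ with $|\eta|=-|a_0|$ and $|\zeta|=-|b_0|$.
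Take $a=d(\eta a_0)$ and $b=d(\zeta b_0)$, and compare coefficients of $d\eta\,d\zeta$.

Let $\rho_{c,b}a$ be the sum of all ways of replacing one letter $\ul D$ of $a$ by $D\cdot c$ and a
later letter $\ul{D'}$ by $D'\cdot b$. Since $db=0$ we have
\[
\delta(D\cdot b)=\ul{D_{(1)}}\,(D_{(2)}\cdot b)+(D_{(1)}\cdot b)\,\ul{D_{(2)}},
\]
and the same holds for $c$. So $\delta\rho_{c,b}a$ consists of all terms of $\rho_{c,b}\delta a$
except those in which $c$ and $b$ land in the two halves of a single letter of $a$. The omitted
terms add up to $\rho_{cb}a$. Using $\delta a=\ul1a+a\ul1$ we get the usual brace relation
(cf.\ \cite{GV})
\[
d\rho_{c,b}a=c\,\rho_ba+(\rho_ca)\,b-\rho_{cb}a.
\]
By \eqref{eq:tau}, applying $\tau$ gives
\[
-d\tau\rho_{c,b}a=\rho_ba+\tau((\rho_ca)b)-bB(a).
\]
Subtract the same identity with $a$ and $b$ exchanged. Since $\rho_c$ is a derivation and $\tau$ is
a trace, $B(ab)=\tau((\rho_ca)b)-\tau((\rho_cb)a)$. We arrive at
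\[
d\big(\tau\rho_{c,a}b-\tau\rho_{c,b}a\big)=[a,b]+B(ab)-bB(a)+aB(b).
\]
The product of $\cD$ is commutative in $D(X)$, so this is \eqref{eq:bv} for $B$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Lie algebroids with a divergence}\label{sec:withdiv}

Assume that $\cL$ has a divergence. By Lemma \ref{lem:todd} and \eqref{eq:j} we have
$\td(\cL)^{1/2}=j$. So $I$ preserves the product, by Proposition \ref{prop:cup}. By Lemma
\ref{lem:todd} and Proposition \ref{prop:bv} we have $BI=I\Delta$ in $D(X)$. On both sides the
bracket is expressed by \eqref{eq:bv} in terms of the product and these operators. Hence $I$
preserves the bracket as well.

\subsection{The general case}

For arbitrary $\cL$ put $\cL'=\cL\oplus\cO$ as a sheaf of vector spaces. Let it act on $\cO$
through the projection $\pi\colon\cL'\to\cL$, and define
\begin{gather*}
r'\cdot(l,r)=(r'l,\ r'r+l(r')),\qquad \dv(l,r)=r,\\
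[(l,r),(l',r')]=([l,l'],\ l(r')-l'(r)).
\end{gather*}
A direct check shows that $\cL'$ is a Lie algebroid and that $\dv$ is a divergence on it. (It is
the Atiyah algebroid of $\det\cL^*$.) The element $\theta=(0,1)$ is central and has divergence
one. There is an exact sequence of $\cO$-modules
\[
0\longrightarrow\cO\theta\longrightarrow\cL'\xrightarrow{\ \pi\ }\cL\longrightarrow0,
\]
so $\cL'$ is locally free of constant rank. We mark the objects attached to $\cL'$ with a prime.
The induced maps $\pi\colon\cT'\to\cT$ and $\pi\colon\cD'\to\cD$ respect products, brackets and
$\HKR$.

Locally there are $\cL$-connections on the module $\cL'$ for which $\theta$ is parallel. Each of
them induces an $\cL'$-connection on $\cL'$ and an $\cL$-connection on $\cL$. The difference of
two of them kills $\theta$. Hence \eqref{eq:cech} shows that $a_n(\cL')=\pi^*a_n(\cL)$, and so
\[
\pi I'=I\pi.
\]

The map $\pi\colon\cT'\to\cT=\cT'/\theta\cT'$ has a $k$-linear section. Indeed by \eqref{eq:Delta}
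\[
-\Delta(\theta a)=a+\theta\Delta(a)\qquad(a\in\cT').
\]
The left side vanishes for $a\in\theta\cT'$, and the right side is congruent to $a$ modulo
$\theta\cT'$.

Now let $\mu$ be the product or the bracket. By \S\ref{sec:withdiv} applied to $\cL'$,
\[
\big(I\mu-\mu(I\otimes_kI)\big)(\pi\otimes_k\pi)=\pi\big(I'\mu-\mu(I'\otimes_kI')\big)=0
\]
in $D(X)$. Since $\pi\otimes_k\pi$ has a section, $I\mu=\mu(I\otimes_kI)$. This proves Theorem
\ref{main}.\qed

\end{document}
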